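# Exact weak-coupling transition line of the Larkin-Ovchinnikov-Fulde-Ferrell state in quasi-one-dimensional superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain analytically the high-field transition line of a clean quasi-one-dimensional superconductor, keeping both the Pauli effect and the quantum orbital effect. The ratio of the interchain coupling $t_z$ to the orbital frequency $\omega_c$ is arbitrary. In the weak-coupling limit the unstable mode is a plane wave times a Mathieu function, and the critical temperature follows in closed form, prefactor included. A simpler law for $\ln T_c$ holds uniformly at all fields far above the semiclassical critical field. A bound on the full mean-field free energy shows that no first-order transition can change this law. We also prove that the cascade of phases is infinite in this limit, that its period in $1/H$ has a universal logarithmic drift, and that for $t_z\gg\omega_c$ a commensurate Zeeman splitting drops out of $\ln T_c$ at leading order.

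## I. INTRODUCTION

Larkin and Ovchinnikov, and Fulde and Ferrell, showed that a singlet superconductor can outlive the Pauli limit by giving its pairs a finite momentum (the LOFF state) [1]. In most metals the gain is small and is easily erased by the orbital effect of the field. Weakly coupled chains are an exception on both counts. One pair momentum compensates the Zeeman energy $h=\mu_BH$ on half of the Fermi surface. Moreover, as Lebed found, the field confines the electrons and leaves a Cooper singularity in the gap equation, so that a small but nonzero $T_c$ survives above the semiclassical critical field [2]. Dupuis, Montambaux and Sá de Melo showed that this region contains a cascade of phases [3].

The interplay of the two effects was studied by Dupuis [4]. Without the orbital effect, the high-field transition line is

$$T_c\simeq\frac{\pi T_{c0}^2}{4\gamma h},\tag{1}$$

where $T_{c0}$ is the zero-field critical temperature and $\gamma\simeq1.781$. With the orbital effect, Ref. [4] solved the gap equation numerically for six values of $t_z/T_{c0}$.

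Later analytic work has followed two routes. The quantum limit approximation [5,6] keeps only the singular pairing channel. It expresses $T_c$ through the largest eigenvalue of an infinite matrix, which is found numerically. Its result depends on the cutoff and falls several orders of magnitude below the numerical $T_c$, except in the reentrant phase [5]. The other route is an expansion in $t_z/\omega_c$. Lebed carried it to second order for a band whose curvature makes the critical field finite [7,8]. To our knowledge, no controlled formula is available for $t_z\gtrsim\omega_c$, where the cascade lies.

In this paper we derive such a formula. Let

$$\kappa=\max_{n\ge0}\big[{\rm Mc}^{(1)}_n(0,t_z/\omega_c)\big]^2,$$

where ${\rm Mc}_n^{(1)}$ is the radial Mathieu function. Suppose that a single $n$ attains the maximum and that $4h/\omega_c$ is not an integer. We show that

$$T_c=\frac{\pi T_*^2}{4\gamma h}\prod_{m\ge1}\Big|1-\Big(\frac{4h}{m\omega_c}\Big)^2\Big|^{-w_m/\kappa},\qquad T_*=\frac{\gamma\omega_c}{\pi}\Big(\frac{\pi T_{c0}}{\gamma\omega_c}\Big)^{1/\kappa}\prod_{m\ge2}m^{-2w_m/\kappa}.\tag{2}$$

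The relative error is $O[1/\ln(\omega_c/T_{c0})]$ as $T_{c0}/\omega_c\to0$ at fixed $t_z/\omega_c$ and $h/\omega_c$. The weights $w_m$ are the explicit integrals (6), evaluated on the $n$th Mathieu function. At $t_z=0$, Eq. (2) reduces to Eq. (1). We also show that

$$\ln\frac{\omega_c}{T_c}=\frac{2+o(1)}{\kappa}\,\ln\frac{\omega_c}{\kappa T_{c0}}\tag{3}$$

as $\omega_c(\omega_c+t_z)/T_{c0}^2\to\infty$, uniformly in $t_z/\omega_c$. Unlike a linearized calculation, our derivation of Eq. (3) also covers first-order transitions to arbitrary superconducting states.

In Sec. II we write the pair susceptibility as an average with positive weights and bound the nonlinear free energy in the same form. In Sec. III we diagonalize the singular channel and locate the phases of the cascade. Equations (2) and (3) are derived in Sec. IV, together with the commensurate case. Section V deals with band curvature and the Bechgaard salts.

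## II. PAIR SUSCEPTIBILITY

In this section we set up the model of Ref. [4], with $\hbar=k_B=1$. The dispersion law is $v(|k_x|-k_F)+t_z\cos(k_zc)$, and a uniform field lies along $y$. We put $G=|e|Hc$ and $\omega_c=vG$. The local attraction $\lambda$ has a cutoff $\Omega$, which is sent to infinity at fixed $T_{c0}$ using $1/\lambda N(0)=\ln(2\gamma\Omega/\pi T_{c0})$. We define

$$\zeta=\frac{2t_z}{\omega_c},\qquad\beta=\frac{2h}{\omega_c},\qquad\tau=\frac{\pi T}{\gamma\omega_c},\qquad\tau_0=\frac{\pi T_{c0}}{\gamma\omega_c}.\tag{4}$$

The ratio $\beta\ge0$ does not depend on $H$ and is held fixed. The letter $C$ denotes positive constants, which may depend on $\beta$. Norms of $2\pi$-periodic functions refer to the measure $d\theta/2\pi$.

### A. Linear instability

On the right and left sheets of the Fermi surface, the one-particle states are

$$\exp\big[ik_xx+ik_zz\pm i(t_z/\omega_c)\sin(k_zc-Gx)\big].$$

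Their energies are $v(\pm k_x-k_F)$ plus the Zeeman term. Consider a pair of states on opposite sheets, with total momentum $(pG,q_z)$, and put $\theta=Gx-q_zc/2$. Up to a constant phase, the product of the two wave functions is $e^{iq_zz}e^{ip\theta}e^{-i\zeta\cos k\cos\theta}$, where $k$ is a shifted relative transverse momentum. The two energies differ by $\omega_c(p\pm\beta)$, the sign depending on which sheet carries the up spin.

Different values of $q_z$ decouple in any quadratic form built on these pairs. By Bloch's theorem it is enough to consider

$$\Delta=e^{iq_zz}e^{i(\beta+\delta)\theta}\phi(\theta),$$

with $\delta$ real, $\phi$ of period $2\pi$, and $\|\phi\|=1$. Let $\Delta_{ab}$ be the matrix element between an up-spin state $a$ and a down-spin state $b$. For a symmetric function $L$ of the two energies, we find per unit area

$$\sum_{ab}|\Delta_{ab}|^2L(\epsilon_a,\epsilon_b)=\frac{N(0)}2\sum_{m\in\mathbb Z}w_m[\phi]\,\big[\chi_L(m+\delta)+\chi_L(m+\delta+2\beta)\big].\tag{5}$$

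Here $\chi_L(p)=\int d\epsilon\,L(\epsilon+\omega_cp/2,\epsilon-\omega_cp/2)$, and

$$w_m[\phi]=\int_0^{2\pi}\frac{dk}{2\pi}\left|\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-im\theta+i\zeta\cos k\cos\theta}\phi(\theta)\right|^2=\langle\phi,M_m\phi\rangle .\tag{6}$$

The operator $M_m$ has the kernel $e^{im(\theta-\theta')}J_0[\zeta(\cos\theta-\cos\theta')]$. All the $M_m$ are unitarily equivalent. With $\kappa=\|M_0\|$, Parseval's identity gives

$$0\le w_m\le\kappa,\qquad\sum_mw_m=1,\qquad\sum_mm^2w_m=\|\phi'\|^2+\frac{\zeta^2}{2}\|\phi\sin\theta\|^2.\tag{7}$$

The pair susceptibility corresponds to

$$L=\frac{\tanh(\epsilon/2T)+\tanh(\epsilon'/2T)}{2(\epsilon+\epsilon')}.$$

For this choice, Eq. (5) is the quadratic form of the Bessel-function kernel of Refs. [2–4], and

$$\frac1{\lambda N(0)}-\chi_L(p)=f_\tau(p)-\ln\tau_0,\qquad f_\tau(p)=\ln\tau+\Phi(p/\tau).\tag{8}$$

Here $\Phi(x)={\rm Re}\,\Psi(\frac12+ix/4\gamma)-\Psi(\frac12)$, and $\Psi$ is the digamma function. The metal is therefore unstable when $E(\tau)<\ln\tau_0$, where

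$$E(\tau)=\inf_{\delta,\phi}\ \frac12\sum_mw_m[\phi]\,\big[f_\tau(m+\delta)+f_\tau(m+\delta+2\beta)\big].\tag{9}$$

We define $T_c$, and correspondingly $\tau_c$, as the supremum of the unstable temperatures. An integer shift of $\delta$ can be absorbed into $\phi$. The replacement $\Delta\to\Delta^*$ exchanges the two terms of Eq. (9).

We shall use only that $\Phi$ is even and continuous and that

$$\Phi(x)\ge\Phi(0)=0,\qquad\Phi(x)=\ln|x|-c_0+O(x^{-2})\quad(|x|\to\infty).\tag{10}$$

The digamma expression satisfies Eq. (10) with $c_0=0$. These properties imply

$$\big|f_\tau(p)-\ln\max(\tau,|p|)\big|\le C.\tag{11}$$

### B. Bound on the free energy

A first-order transition could occur above the linear instability. Let $T_c^{\rm th}\ge T_c$ be the supremum of the temperatures at which some $\Delta({\bf r})$, of any amplitude and shape, lowers the mean-field free energy $F$.

Let $\mathcal H_0$ be the normal-state Nambu Hamiltonian and $\Gamma_0=(1+e^{\mathcal H_0/T})^{-1}$. Let $V$ be the off-diagonal perturbation due to $\Delta$. We work first in a finite box with a finite cutoff. The Gibbs principle reads

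$$F[\Delta]-F[0]=\lambda^{-1}\!\int|\Delta|^2+\min_{0\le\Gamma\le1}\big\{T\,\mathcal S(\Gamma,\Gamma_0)+{\rm Tr}\,V(\Gamma-\Gamma_0)\big\},$$

where

$$\mathcal S={\rm Tr}\big\{\Gamma(\ln\Gamma-\ln\Gamma_0)+(1-\Gamma)[\ln(1-\Gamma)-\ln(1-\Gamma_0)]\big\}.$$

Frank, Hainzl, Seiringer and Solovej proved that, for every $0\le\Gamma\le1$ [9],

$$T\mathcal S\ge{\rm Tr}\big[\mathcal K(\mathcal H_0)(\Gamma-\Gamma_0)^2\big],\qquad\mathcal K(\epsilon)=\epsilon\coth(\epsilon/2T).$$

Completing the square in each matrix element of $\Gamma-\Gamma_0$ gives

$$F[\Delta]-F[0]\ge\lambda^{-1}\!\int|\Delta|^2-\sum_{ab}\frac{|\Delta_{ab}|^2}{\mathcal K(\epsilon_a)+\mathcal K(\epsilon_b)}.\tag{12}$$

The last sum is of the form (5). It leads again to Eqs. (8) and (9), with $\Phi$ replaced by

$$\tilde\Phi(p/\tau)=\int d\epsilon\left[\frac1{2\mathcal K(\epsilon)}-\frac1{\mathcal K(\epsilon+\omega_cp/2)+\mathcal K(\epsilon-\omega_cp/2)}\right].$$

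Since $\mathcal K$ is convex, $\tilde\Phi\ge0$. Since $\int(\mathcal K-|\epsilon|)\,d\epsilon=O(T^2)$, replacing $\mathcal K$ by $|\epsilon|$ in the second term causes an error $O(\tau^2/p^2)$. Between $\pm\Omega$, the first term integrates to $\ln(2\gamma\Omega/\pi T)$ and the second then integrates to $1+\ln(2\Omega/\omega_c|p|)$. Thus $\tilde\Phi$ satisfies Eq. (10) with $c_0=1$.

If $\tilde T_c$ denotes the instability temperature computed with $\tilde\Phi$, Eq. (12) shows that

$$T_c\le T_c^{\rm th}\le\tilde T_c.\tag{13}$$

## III. COOPER SINGULARITY

The coefficient of $\ln\tau$ in Eq. (9) is governed by $M_0$. In this section we diagonalize this operator.

### A. Arbitrary coupling

We have $M_0=\mathcal F^\dagger\mathcal F$, where $\mathcal F$ has the kernel $e^{i\zeta\cos k\cos\theta}$. This kernel obeys

$$(\partial_\theta^2+\zeta^2\sin^2\theta)\,e^{i\zeta\cos k\cos\theta}=(\zeta^2\sin^2k\sin^2\theta-i\zeta\cos k\cos\theta)\,e^{i\zeta\cos k\cos\theta}.$$

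The right-hand side is symmetric in $k$ and $\theta$, so $\mathcal F$ commutes with $\partial_\theta^2+\zeta^2\sin^2\theta$. Odd functions are annihilated by $\mathcal F$. On even functions the differential operator has a simple spectrum, with the Mathieu eigenfunctions $\phi_n=\sqrt2\,{\rm ce}_n(\theta,\zeta^2/4)$. Hence

$$\mathcal F\phi_n=i^n\mu_n\phi_n,\qquad M_0\phi_n=\kappa_n\phi_n,\qquad\kappa_n=\mu_n^2,\qquad\kappa=\max_n\kappa_n.\tag{14}$$

The first relation is Whittaker's classical integral equation, in which $\mu_n={\rm Mc}_n^{(1)}(0,\zeta/2)$ [10].

In the Fourier basis, $M_0$ coincides up to phases with the matrix

$$V_{ll'}=\int\frac{dk}{2\pi}J_l(\zeta\cos k)J_{l'}(\zeta\cos k)$$

of the quantum limit approximation [5]. Equation (14) therefore diagonalizes that matrix exactly. Mathieu functions also occur in the Lawrence-Doniach model [11], but there the potential has the opposite sign and only the ground state matters.

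We note that $\sum_n\kappa_n={\rm Tr}\,M_0=1$ and that $\kappa\ge|\langle1,\mathcal F1\rangle|^2=J_0(\zeta/2)^4$. The latter exceeds $1/2$ for $\zeta\le1.6$. In this range the maximum is thus unique, and by continuity it is attained at $n=0$.

### B. Strong interchain coupling

For $\zeta\to\infty$ the maximum comes from levels near the top of the Mathieu potential. We treat them by the standard matching of Weber and WKB solutions [12], keeping track of the errors.

Let $y(\xi)=\phi_n(i\xi)/\phi_n(0)$. Then

$$\phi_n''+(\zeta^2\sin^2\theta+b)\phi_n=0,\qquad y''+(\zeta^2\sinh^2\xi-b)y=0,\tag{15}$$

with $y(0)=1$ and $y'(0)=0$. We write the eigenvalue as $b=2\zeta\nu_n$. The $\nu_n$ increase with $n$.

For an equation $y''+Py=0$ with $P>0$, define an amplitude and a phase by

$$P^{1/4}y=A\cos\vartheta,\qquad(P^{1/4}y)'=-P^{1/2}A\sin\vartheta.$$

With $U=P^{-1/4}(P^{-1/4})''$, they obey

$$(\ln A)'=U\sin\vartheta\cos\vartheta,\qquad\vartheta'=P^{1/2}+U\cos^2\vartheta.$$

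Thus $\ln A$ and $\vartheta-\int P^{1/2}$ vary by at most $\mathcal V=\int|U|$.

For the second of Eqs. (15), put $r=\zeta\sinh\xi$. On a half-line $r\ge r_1$ where $P\ge(r^2+|b|)/3$, we have

$$\mathcal V\le C\int_{r_1}^\infty\frac{(\zeta+r)\,dr}{(r^2+|b|)^{3/2}}\le C\left[\frac{\zeta}{r_1^2+|b|}+\frac1{(r_1^2+|b|)^{1/2}}\right].\tag{16}$$

The eigenvalue $\kappa_n$ is fixed by the amplitude at infinity. Indeed, continuing Eq. (14) to imaginary argument gives

$$i^n\mu_n\phi_n(0)\,y(\xi)=\frac1\pi\int_0^\pi e^{i\zeta\cosh\xi\cos k}\phi_n(k)\,dk.$$

By stationary phase, the right-hand side oscillates at large $\xi$ with amplitude $|\phi_n(0)|(2/\pi\zeta\cosh\xi)^{1/2}$. Hence

$$\kappa_n=\frac{2}{\pi A(\infty)^2}.\tag{17}$$

We first dispose of the levels with $|\nu|\ge1$, assuming $\zeta\ge1$.

If $\nu\le-1$, then $A(0)^2=|b|^{1/2}$, and Eq. (16) gives $\mathcal V\le C$ on the whole half-line.

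If $\nu\ge1$, then $y\ge1$ up to the turning point $\xi_t$. Integrating Eq. (15) gives $y'(\xi_t)\ge\frac23b\xi_t\ge\frac23b^{1/2}$. The quantity $y'^2+Py^2$ increases thereafter, since its derivative is $P'y^2$. At $r^2=2b$ we have $P=b$ and $P'/P^{3/2}\le C$, so that $A^2\ge b^{1/2}/C$. Beyond this point $\mathcal V\le C$.

In both cases Eq. (17) yields

$$\sqrt\zeta\,\kappa_n\le C|\nu_n|^{-1/2}\qquad(|\nu_n|\ge1).\tag{18}$$

Now let $\nu$ be bounded. In the variable $s=\sqrt{2\zeta}\,\xi$, the equation for $y$ is

$$y_{ss}+\big[s^2/4-\nu+O(s^4/\zeta)\big]y=0.$$

The even solution of the unperturbed equation is $e^{-is^2/4}\,{}_1F_1(\frac14-\frac{i\nu}2;\frac12;\frac{is^2}2)$. At large $s$ it behaves as

$$\frac{2\sqrt\pi\,e^{\pi\nu/4}}{|\Gamma(\frac14+\frac{i\nu}2)|}\Big(\frac2{s^2}\Big)^{1/4}\left[\cos\Big(\frac{s^2}4-\frac\nu2\ln\frac{s^2}2-\frac\pi8+\arg\Gamma\big(\tfrac14+\tfrac{i\nu}2\big)\Big)+O(s^{-2})\right].\tag{19}$$

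We match at $\xi_1=\zeta^{-1/3}$, that is, at $s_1=\sqrt2\,\zeta^{1/6}$. The unperturbed solutions are $O[(1+s)^{-1/2}]$ and their derivatives are $O[(1+s)^{1/2}]$. Variation of constants therefore shows that the perturbation changes the logarithm of the amplitude, and the phase, by $O(s_1^4/\zeta)=O(\zeta^{-1/3})$. The remainder in Eq. (19) is of the same order, and so is the bound (16) on $[\xi_1,\infty)$. Equations (17) and (19) then give

$$\sqrt\zeta\,\kappa_n=g(\nu_n)+O(\zeta^{-1/3}),\qquad g(\nu)=\frac{e^{-\pi\nu/2}}{2\pi^2}\Big|\Gamma\Big(\frac14+\frac{i\nu}2\Big)\Big|^2.\tag{20}$$

The equation for $\phi_n$ is treated in the same way, with $\nu\to-\nu$ in Eq. (19) and $\theta_1=\zeta^{-1/3}$. On $[\theta_1,\pi/2]$ we have $\mathcal V\le C\int d\theta/\zeta\theta^3=O(\zeta^{-1/3})$. Up to errors of this order,

$$\vartheta(\theta_1)=\frac{\zeta\theta_1^2}2+\frac\nu2\ln(\zeta\theta_1^2)-\frac\pi8-\arg\Gamma\big(\tfrac14+\tfrac{i\nu}2\big),$$

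$$\int_{\theta_1}^{\pi/2}P^{1/2}d\theta=\zeta-\frac{\zeta\theta_1^2}2-\nu\ln\frac{\theta_1}2 .$$

We take the continuous branch of $\arg\Gamma$ that vanishes at $\nu=0$. The $j$th zero of the solution then has the phase $(j-\frac12)\pi$. This holds at $\nu=0$, where the unperturbed solution is proportional to $s^{1/2}J_{-1/4}(s^2/4)$, and it extends by continuity.

The function $\phi_n$ has $n$ zeros in $(0,\pi)$ and parity $(-1)^n$ about $\pi/2$. It is therefore characterized by $\vartheta(\pi/2)=n\pi/2$, which gives

$$\Theta(\nu_n)=\big(n+\tfrac14\big)\pi+O(\zeta^{-1/3}),\qquad\Theta(\nu)=2\zeta+\nu\ln4\zeta-2\arg\Gamma\big(\tfrac14+\tfrac{i\nu}2\big).\tag{21}$$

Conversely, since $\vartheta(\pi/2)$ is continuous in $\nu$, every multiple of $\pi/2$ in its range gives a level.

### C. Cascade

The function $g$ has a single maximum. To see this, put $x=-\nu/2$. Then

$$\frac{d\ln g}{d\nu}=I(x)-\frac\pi2,\qquad I(x)={\rm Im}\,\Psi\big(\tfrac14+ix\big)=\sum_{j\ge0}\frac{x}{(j+\frac14)^2+x^2}.$$

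The function $I$ is negative for $x<0$. It has a positive derivative on $[0,\frac14]$, and $I(\frac14)>2$.

For $x\ge\frac14$, let $\bar I={\rm Im}\,\Psi(\frac34+ix)$. The reflection formula gives $I+\bar I=\pi\tanh2\pi x$. All the terms in the series for $I-\bar I$ are positive, and the first is at least $1/40x^3$. Hence

$$2I\ge\pi-2\pi e^{-4\pi x}+\frac1{40x^3}>\pi .$$

The maximum is thus unique and nondegenerate. Summing the series gives its position and height:

$$\nu_*\simeq-0.2133,\qquad g_*=g(\nu_*)\simeq0.777 .$$

Let $\ell=\ln4\zeta$, so that $\Theta'=\ell+O(1)$ and $\Theta''=O(1)$. Define an integer $n$ and a remainder $|u|\le\frac12$ by $\Theta(\nu_*)=(n+\frac14+u)\pi$. For $j=0,\pm1$, Eq. (21) gives

$$\nu_{n+j}-\nu_*=\frac{\pi(j-u)}{\Theta'(\nu_*)}+O(\ell^{-3}).$$

Equation (20) then gives

$$\sqrt\zeta\,\kappa_{n+j}=g_*-\frac{\pi^2|g''(\nu_*)|}{2\Theta'(\nu_*)^2}\,(j-u)^2+O(\ell^{-3}).$$

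The other levels cannot compete, because of Eq. (18) and because $g$ has a single maximum. We conclude that

$$\kappa=g_*\zeta^{-1/2}\big[1+O(\ell^{-2})\big],\tag{22}$$

and that $\kappa_n$ is the unique largest eigenvalue whenever $1-2|u|>C/\ell$.

Every sufficiently large $n$ is thus selected in turn. The change from $n$ to $n+1$ takes place at $\Theta(\nu_*)=(n+\frac34)\pi+O(1/\ln n)$. With the constants rounded, this reads

$$\frac{4t_z}{\omega_c}-0.2133\,\ln\frac{8t_z}{\omega_c}=\Big(n+\frac34\Big)\pi+0.854+O\Big(\frac1{\ln n}\Big).\tag{23}$$

The logarithm makes the sequence drift away from periodicity in $1/H$, with a coefficient that is independent of the material.

## IV. ORBITAL AND PAULI EFFECTS

In this section we return to the full problem (9), for any $\Phi$ obeying Eq. (10). The relevant weight of the Cooper singularity is

$$\sigma=\begin{cases}\kappa/2,&2\beta\notin\mathbb Z,\\[2pt] \frac12\|M_0+M_{-2\beta}\|,&2\beta\in\mathbb Z.\end{cases}\tag{24}$$

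In all cases $\kappa/2\le\sigma\le\kappa$. By Eq. (22) and continuity, $\kappa\sqrt{1+\zeta}$ lies between two positive constants.

### A. Whole quantum regime

We first bound $E$ from below. With $\ln_+=\max(\ln,0)$, Eq. (11) gives

$$f_\tau(p)\ge\ln\max(1,|p|)-\ln_+\frac1{\max(\tau,|p|)}-C.\tag{25}$$

Since $w_m\le\kappa$, the total weight of the indices with $|m+\delta|\le r$ is at most $3\kappa r$ for $r\ge1$. Therefore

$$\sum_mw_m\ln\max(1,|m+\delta|)\ge\int_1^\infty\max(1-3\kappa r,0)\,\frac{dr}r\ge\ln\frac1{3\kappa}-1 .$$

The same bound holds with $\delta$ replaced by $\delta+2\beta$.

The second term of Eq. (25) affects at most four of the arguments $m+\delta$ and $m+\delta+2\beta$. Let $\rho$ be the distance from $2\beta$ to the integers, or $\rho=1$ if $2\beta$ is an integer. Arguments of modulus at least $\rho/2$ contribute a bounded amount.

If $2\beta\notin\mathbb Z$, at most one argument has modulus below $\rho/2$, and its weight is $w_m/2\le\sigma$. If $2\beta\in\mathbb Z$, there are at most two such arguments, and their joint weight is $(w_m+w_{m-2\beta})/2\le\sigma$. Thus, for all $\zeta$ and $\tau$,

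$$E(\tau)\ge\ln\frac1\kappa-\sigma\ln_+\frac1\tau-C.\tag{26}$$

For the upper bound we take $\tau\le1$ and $\delta=0$. Let $\sigma[\phi]$ be the weight of the vanishing arguments, namely $w_0/2$ or $(w_0+w_{-2\beta})/2$. Every other term obeys $f_\tau\le C+\frac12\ln(1+m^2)$. Jensen's inequality gives

$$E(\tau)\le\sigma[\phi]\ln\tau+\frac12\ln\Big(1+\sum_mm^2w_m\Big)+C.\tag{27}$$

For each $0<\eta<1$, we now construct a function $\phi$ such that

$$\sigma[\phi]\ge(1-\eta)\sigma,\qquad\sum_mm^2w_m\le C_\eta(1+\zeta).\tag{28}$$

On a bounded range of $\zeta$ we take the maximizer of $\sigma[\phi]$. It is an eigenfunction of a smooth kernel, with an eigenvalue bounded away from zero. Its derivative is therefore bounded, and Eq. (7) gives Eq. (28).

For large $\zeta$ we take $\phi\propto e^{is^2}\psi(s)$ on $[-\pi,\pi]$, where $s=|\theta|\sqrt{\zeta/2}$. The function $\psi$ is fixed, smooth, compactly supported in $(0,\infty)$, and normalized by $\int|\psi|^2ds=1$. The second moment in Eq. (7) is then $O(\zeta)$. On the support, $\zeta(1-\cos\theta)\to s^2$ and $e^{2i\beta\theta}\to1$. Hence $\sqrt\zeta\,w_0$, and also $\sqrt\zeta\,w_{-2\beta}$ in the commensurate case, tend to

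$$\frac{\sqrt2}\pi\iint ds\,ds'\,\psi^*(s)\psi(s')\,e^{i(s'^2-s^2)}J_0(s^2-s'^2)=\frac{2\sqrt2}{\pi^2}\int_0^{\sqrt2}\frac{|\mathcal T\psi(k)|^2\,dk}{\sqrt{2-k^2}}.$$

Here $\mathcal T\psi(k)=\int_0^\infty e^{ik^2s^2}\psi(s)\,ds$. We have used $J_0(X)=\pi^{-1}\int_{-1}^1e^{irX}(1-r^2)^{-1/2}dr$ with $r=1-k^2$.

This limit is at least $(2/\pi^2)\int_0^{\sqrt2}|\mathcal T\psi|^2dk$. Dilating $\psi$ moves the upper end of the integral as far out as we wish. Under the Mellin transform, $\mathcal T$ becomes a reflection followed by multiplication by

$$\int_0^\infty e^{ix^2}x^{-1/2+i\nu}dx=\tfrac12\Gamma\big(\tfrac14+\tfrac{i\nu}2\big)e^{i\pi/8-\pi\nu/4}.$$

The squared modulus of this factor is $\pi^2g(\nu)/2$, so $\|\mathcal T\|^2=\pi^2g_*/2$. The limit can therefore be brought arbitrarily close to $g_*$. Together with Eq. (22), this proves Eq. (28) for all sufficiently large $\zeta$. It also shows that

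$$\sigma/\kappa\to1\qquad(\zeta\to\infty,\ 2\beta\in\mathbb Z).\tag{29}$$

Put $\mathcal L=\ln(1/\kappa\tau_0)$. Combining Eqs. (26)–(28) with the criterion $E<\ln\tau_0$, we obtain for $\mathcal L>C$

$$\frac{\mathcal L-C}{\sigma}\le\ln\frac1{\tau_c}\le\frac{\mathcal L+C_\eta}{(1-\eta)\sigma}.\tag{30}$$

The constants do not depend on $\zeta$. Since $\mathcal L=\frac12\ln[\omega_c(\omega_c+t_z)/T_{c0}^2]+O(1)$ and $\eta$ is arbitrary, Eq. (3) follows. The argument applies equally to $\tilde\Phi$. By Eq. (13), the same law holds for $T_c^{\rm th}$.

In particular, suppose that $T_{c0}^2/t_z\ll\omega_c\ll t_z$ and $2\beta\notin\mathbb Z$. The exponentially small tail predicted in Ref. [2] then takes the form

$$\ln\frac{\omega_c}{T_c}\simeq\frac{\sqrt2}{g_*}\sqrt{\frac{t_z}{\omega_c}}\;\ln\frac{t_z\omega_c}{T_{c0}^2},\qquad\frac{\sqrt2}{g_*}\simeq1.82 .\tag{31}$$

If $4h$ is a multiple of $\omega_c$, Eq. (29) shows that this coefficient is halved. It then equals its value at $h=0$, so the Pauli effect disappears from $\ln T_c$ at leading order. Miyazaki and Hasegawa noticed that the whole Fermi surface contributes to pairing when the levels of the two spin ladders coincide [6]. Equations (29) and (30) give the size of that effect.

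### B. Fixed interchain coupling

We now fix $\zeta$ and take $2\beta\notin\mathbb Z$. We assume that $\kappa=\kappa_n$ is separated from the other eigenvalues of $M_0$ by a gap $\kappa_g>0$. Constants may now depend on $\zeta$, uniformly on compact sets where the gap stays open. Let $\Lambda=\frac12\ln(1/\tau)\to\infty$.

The trial function $\phi_n$ gives $E\le-\kappa\Lambda+C$. Suppose that all the arguments in Eq. (9) have modulus at least $\tau^{1/2}$. The derivation of Eq. (26) then bounds the sum from below by $-\kappa\Lambda/2-C$, so such values of $\delta$ cannot be optimal. By the symmetries noted after Eq. (9), we may assume that $|\delta|<\tau^{1/2}$.

In this range $f_\tau(\delta)\ge\ln\tau$, with equality at $\delta=0$. By Eq. (10), every other coefficient differs from its value at $\tau=\delta=0$ by $O(\tau^{1/2})$, uniformly in $m$. Since $\sum_mw_m=1$,

$$E(\tau)=\inf_\phi\,\langle\phi,(R-\Lambda M_0)\phi\rangle+O(\tau^{1/2}),$$

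$$R=\frac12\sum_{m\ne0}(\ln|m|-c_0)M_m+\frac12\sum_m(\ln|m+2\beta|-c_0)M_m .\tag{32}$$

The operator $R$ is bounded below. From now on we write $w_m=w_m[\phi_n]$. These weights decay faster than any power of $m$, and $\|M_m\phi_n\|^2\le w_m$. Hence $\|R\phi_n\|<\infty$.

Let $R_n=\langle\phi_n,R\phi_n\rangle$, and let $\phi_\perp$ be the part of $\phi$ orthogonal to $\phi_n$. Then

$$\langle\phi,(R-\Lambda M_0)\phi\rangle\ge R_n-\kappa\Lambda+(\kappa_g\Lambda-C)\|\phi_\perp\|^2-2\|(R-R_n)\phi_n\|\,\|\phi_\perp\| .$$

The last two terms together are at least $-C/\Lambda$. The choice $\phi=\phi_n$ gives exactly $R_n-\kappa\Lambda$. It follows that

$$E=R_n-\kappa\Lambda+O(1/\Lambda),$$

and that the optimal function has $\|\phi_\perp\|=O(1/\Lambda)$.

By Eq. (30), $\Lambda$ is of order $\ln(1/\tau_0)$ at the transition. Using $w_0=\kappa$ and $w_{-m}=w_m$, we find

$$\ln\tau_0=\frac\kappa2\ln(2\beta\tau_c)+\sum_{m\ge1}w_m\Big[2\ln m+\frac12\ln\Big|1-\frac{4\beta^2}{m^2}\Big|\Big]-c_0\Big(1-\frac\kappa2\Big)+O\Big(\frac1{\ln(1/\tau_0)}\Big).\tag{33}$$

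For $c_0=0$, this is Eq. (2). For $c_0=1$, it gives $\tilde T_c$, and Eq. (13) becomes

$$1\le T_c^{\rm th}/T_c\le e^{2/\kappa-1}+o(1).\tag{34}$$

A first-order transition can thus raise the critical temperature by at most a factor that stays bounded as $T_{c0}\to0$.

At $\beta=0$ the two terms of Eq. (9) coincide, and the same argument gives $\ln\tau_0=\kappa\ln\tau_c+2\sum_{m\ge1}w_m\ln m+o(1)$. The temperature $T_*$ in Eq. (2) is therefore the critical temperature with the orbital effect alone. Its exponent $1/\kappa$ agrees with the quantum limit approximation [5], but the cutoff no longer appears.

The unstable modes are

$$\Delta(x,q_z)\simeq e^{\pm2ihx/v}\,{\rm ce}_n\big(Gx-q_zc/2,\ t_z^2/\omega_c^2\big).\tag{35}$$

Since ${\rm ce}_n(\theta+\pi)=(-1)^n{\rm ce}_n(\theta)$, their magnetic Bloch vector is $Q=\pm2h/v+nG$ modulo $2G$. This accounts for the alternation between $Q=2h/v$ and $Q=G-2h/v$ found numerically in Ref. [4]. In the limit $T_{c0}\to0$, the boundaries between these phases are the crossings of the largest $\kappa_n$. They do not depend on $h$, and for large $n$ they are given by Eq. (23).

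For $\zeta\ll1$ we have $\kappa=1-\zeta^2/4+O(\zeta^4)$ and $w_1=\zeta^2/8+O(\zeta^4)$. Expanding the logarithm of Eq. (2) gives the leading correction to Eq. (1):

$$T_c\simeq\frac{\pi T_{c0}^2}{4\gamma h}\exp\left\{-\frac{t_z^2}{\omega_c^2}\left[2\ln\frac{\gamma\omega_c}{\pi T_{c0}}+\frac12\ln\Big|1-\frac{16h^2}{\omega_c^2}\Big|\right]\right\}.$$

## V. BECHGAARD SALTS

In the Bechgaard salts the velocity along the chains varies over the Fermi surface as $v[1+\alpha\cos(k_yb_y)]$. Here $b_y$ is the chain spacing along $y$, and $\alpha=\sqrt2\,t_b/t_a\ll1$ is set by the ratio of the transfer integrals along $y$ and $x$. Lebed showed that this variation cuts off the divergence of the critical field [7,8].

We consider the model in which $\alpha$ is kept only in the Zeeman phase, to first order. The kernel is then multiplied by $J_0[2\alpha h(x-x')/v]$. At $T=0$, the function $f_\tau(p)$ is replaced by

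$$\int_0^{2\pi}\frac{dk}{2\pi}\ln|p+\alpha\beta\cos k|=\ln\frac{\alpha\beta}2+{\rm arcosh}\,\max\Big(1,\frac{|p|}{\alpha\beta}\Big).$$

This has the form (8), with $\tau=\alpha\beta/2$ and $\Phi(x)={\rm arcosh}\max(1,|x|/2)$. This $\Phi$ satisfies Eq. (10) with $c_0=0$, so Sec. IV applies without change. At a given field, the largest $\alpha$ for which the metal is unstable at $T=0$ obeys

$$\alpha h=\frac\pi\gamma\,T_c(H),\tag{36}$$

where $T_c(H)$ is the expression (2), with the same relative error.

For $t_z=0$, Eq. (36) gives $h=\pi T_{c0}/2\gamma\sqrt\alpha$. This is $0.59\sqrt{t_a/t_b}$ times the Pauli limit, in agreement with Ref. [7]. Within this model, Eq. (36) extends that limit to all orders in $t_z/\omega_c$.

The parameters of Ref. [8] for (TMTSF)$_2$ClO$_4$ correspond to $\zeta\simeq0.96$ at 6 T. According to Sec. III A, this selects $n=0$, with $\kappa\ge0.79$. In this compound, however, $T_{c0}/\omega_c$ is only moderately small and the pairing is probably not isotropic. We therefore do not attempt a quantitative comparison.

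## VI. CONCLUSION

We have solved the weak-coupling gap equation of a quasi-one-dimensional superconductor in the quantum regime, with both pair-breaking effects and at arbitrary $t_z/\omega_c$. Equation (2) gives the transition line, Eq. (35) the unstable modes, and Eq. (23) the phase boundaries deep in the cascade. The uniform law (3) covers all fields far above the semiclassical critical field, and it holds for the global minimum of the mean-field free energy.

These results are asymptotic and concern a clean system in a uniform field. They do not include fluctuations, and they do not describe the crossover near the semiclassical critical field. The order of the transition within the window (34), and the vortex lattice formed from the degenerate modes (35), are not determined here.
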